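\documentclass{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A bisection inequality for differential equations driven by
H\"older continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Hu and Nualart for differential
equations driven by a H\"older continuous function of order $\beta>1/2$.
It starts from the definition of the Riemann-Stieltjes integral and rests on
one elementary inequality, valid on intervals of any length. The
integrability of the solutions of equations driven by a fractional Brownian
motion with Hurst parameter $H>1/2$ follows.
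\end{abstract}

\section{Introduction}

This note concerns the size of the solutions of the equation
\begin{equation}
x_t=x_0+\int_0^t f(x_r)\,dy_r,\qquad 0\le t\le T,  \label{eq}
\end{equation}
where $f:\mathbb{R}^d\to\mathbb{R}^{d\times m}$ is Lipschitz and
$y:[0,T]\to\mathbb{R}^m$ is H\"older continuous of order $\beta>1/2$, with
seminorm $\|y\|_\beta$. The integral is a limit of Riemann-Stieltjes sums, as
in Young \cite{Yo}. Existence and uniqueness, for $f$ with a sufficiently
H\"older continuous derivative, are due to Lyons \cite{Ly}; see also Nualart
and R\u{a}\c{s}canu \cite{NR}.

In \cite[Theorem 3.1]{HN} Hu and Nualart bounded $\sup_{t\le T}|x_t|$ by
\[
C\bigl(1+\|y\|_\beta^{1/\beta}\bigr)\qquad\text{and}\qquad
C_1\exp\bigl(C_2\|y\|_\beta^{1/\beta}\bigr)
\]
for bounded $f$ and for $f$ of linear growth, respectively, with constants
explicit in $f$ and $T$. Their proof has three stages. The integral is first
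estimated in terms of the H\"older norm of $x$, by means of Z\"ahle's
fractional calculus formula \cite{Za}. This norm, which must be known to be
finite, is then absorbed into the left-hand side on sufficiently short
intervals. Finally, the local bounds are chained together.

Later treatments shorten the first stage by using the Young-Lo\`eve inequality
or the sewing lemma \cite{Gu,FP}, and keep the absorption; see
\cite{Le,CDH,Ga}. In \cite{ABZ} the absorption is carried out in a weighted
norm. Davie \cite[Lemma 2.4]{Da} merges the first two stages into an induction
on the remainder of the Euler scheme. The induction runs on short intervals,
with two constants adjusted to each other, and further arguments pass to long
intervals and to solutions of (\ref{eq}). Friz and Victoir \cite{FV} recast it
as a recursion between dyadic scales.

Our purpose is to replace the three stages by a single inequality. To each
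interval $I$ we attach a number $Q_I\ge1$, built from the error of one Euler
step over $I$. A few lines of algebra show that, if $J$ and $K$ are the halves
of $I$ and the Lipschitz constant is $1$, then
\[
Q_I\le\bigl(1+3\|y\|_\beta^2|J|^{2\beta}\bigr)\,Q_JQ_K ,
\]
whatever the length of $I$. Multiplying over all the dyadic subintervals gives
the exponential bound at once, and the power $1/\beta$ comes from a change of
variable in an integral. The bounded case then follows from the triangle
inequality. We use no estimate for Young integrals, no norm or regularity of
$x$, and no absorption argument.

The idea of bisecting the Euler remainder comes from \cite{Da} and \cite{FV},
which are the closest works, and Lemma \ref{sh} is the classical Saks-Henstock
lemma. To our knowledge, the quantity $Q_I$ and the inequality above are new.

One correction to the statement in \cite{HN} is necessary. As printed in the
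arXiv version, both estimates omit a first-order term and fail when
$T^\beta\|y\|_\beta$ is small. Theorem \ref{main} includes this term and holds
for every $T$. After its proof we recover the printed estimates outside that
range, and show by examples that the term cannot be removed in general. The
last section recalls how the moment bounds of \cite{HN} follow.

\section{Riemann-Stieltjes sums and remainders}

Fix $T>0$ and $\beta\in(1/2,1]$. Vectors carry the Euclidean norm, and matrices
any norm such that $|Av|\le|A||v|$. We write $|I|$ for the length of an
interval, $\|f\|_\infty$ for the supremum of $|f|$, and
\[
\|y\|_\beta=\sup_{0\le u<v\le T}\frac{|y_v-y_u|}{(v-u)^\beta}.
\]
The Lipschitz constant of $f$ is denoted by $\|f'\|_\infty$, although $f$ need
not be differentiable.

By a solution we mean any function $x:[0,T]\to\mathbb{R}^d$ such that, for
each $t$, the Riemann-Stieltjes sums of the integral in (\ref{eq}) converge to
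$x_t-x_0$ as the mesh tends to zero. For $I=[u,v]\subset[0,T]$ define the
remainder
\[
R_I=x_v-x_u-f(x_u)(y_v-y_u).
\]
If $\pi$ is a partition of $I$, then $\sum_{J\in\pi}R_J$ is the difference
between $x_v-x_u$ and a Riemann-Stieltjes sum. Hence
\begin{equation}
\sum_{J\in\pi}R_J\longrightarrow0\quad\text{as the mesh of }\pi
\text{ tends to }0.  \label{rs}
\end{equation}
If a point $z$ cuts $I$ into $J=[u,z]$ and $K=[z,v]$, the definition gives
\begin{equation}
R_I=R_J+R_K+\bigl(f(x_z)-f(x_u)\bigr)(y_v-y_z).  \label{split}
\end{equation}

The Saks-Henstock lemma (see \cite[Chapter 5]{Ba}) says that absolute values
may be inserted in (\ref{rs}). It involves no regularity of $f$ or $y$, and we
include its proof.

\begin{lemma}\label{sh}
For partitions $\pi$ of a fixed interval $I\subset[0,T]$, the sum
$\sum_{J\in\pi}|R_J|$ tends to $0$ with the mesh of $\pi$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $\rho>0$ such that the sum in (\ref{rs}) has norm at
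most $\delta$ whenever the mesh is less than $\rho$. Let $\pi$ be such a
partition and let $\pi'\subset\pi$. Refining indefinitely the intervals outside
$\pi'$, and applying (\ref{rs}) to each of them, we get
$|\sum_{J\in\pi'}R_J|\le\delta$. Take for $\pi'$ the intervals where a given
coordinate of $R_J$ is positive, and then those where it is negative. Adding
over the coordinates yields $\sum_{J\in\pi}|R_J|\le2d\delta$.
\end{proof}

\section{Bounds for the solutions}

Let $x$ be a solution of (\ref{eq}). All our constants are expressed through
\[
\kappa=\int_0^\infty\log\bigl(1+3\xi^{2\beta}\bigr)\frac{d\xi}{\xi^2}.
\]
This integral is finite because $2\beta>1$, and the range $\xi\ge1$ shows that
$\kappa\ge\log4>1$.

\begin{proposition}\label{key}
Let $L>0$ satisfy $L\ge\|f'\|_\infty$. For $0\le s<t\le T$ put
$\tau=(t-s)(L\|y\|_\beta)^{1/\beta}$. Then
\begin{equation}
|x_t-x_s|\le\frac{|f(x_s)|}{L}
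\Bigl[\tau^\beta+(1+\tau^\beta)(e^{\kappa\tau}-1)\Bigr].  \label{inc}
\end{equation}
\end{proposition}

\begin{proof}
Replacing $(f,y)$ by $(f/L,Ly)$, we may take $L=1$. Fix $\varepsilon>0$ and let
$c=2^\beta-1$, so that $1/3<c\le1$. For $I=[u,v]$ set
\[
r_I=\frac{|R_I|}{|f(x_u)|+\varepsilon},\qquad
w_I=c+\|y\|_\beta|I|^\beta,\qquad
Q_I=1+\frac{r_I}{w_I}.
\]

Cut $I$ at its midpoint $z$ into $J=[u,z]$ and $K=[z,v]$. Write
$\eta=\|y\|_\beta|J|^\beta$ and $g=|f(x_u)|+\varepsilon$. Then
\[
|f(x_z)-f(x_u)|\le|x_z-x_u|\le g(\eta+r_J).
\]
In particular $|R_K|\le g(1+\eta+r_J)r_K$, and (\ref{split}) gives
\[
r_I\le r_J+(1+\eta+r_J)r_K+\eta(\eta+r_J)
=\eta^2+(1+\eta)(r_J+r_K)+r_Jr_K .
\]
Put $w=w_J=w_K=c+\eta$. Since $w_I=c+(1+c)\eta$, we have
$w_I+\eta^2=(1+\eta)w$; this is the reason for the choice of $c$. Using also
$w\le1+\eta$, we obtain
\begin{align*}
w_IQ_I=w_I+r_I&\le(1+\eta)(w+r_J+r_K)+r_Jr_K\\
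&\le(1+\eta)w\,Q_JQ_K=(w_I+\eta^2)\,Q_JQ_K .
\end{align*}
As $w_I>1/3$, this proves the bisection inequality
\begin{equation}
Q_I\le(1+3\eta^2)\,Q_JQ_K .  \label{bis}
\end{equation}

Now let $h=t-s$ and $\varphi(\xi)=\log(1+3\|y\|_\beta^2\,\xi^{2\beta})$, and let
$\pi_N$ be the partition of $[s,t]$ into $2^N$ equal parts. Iterating
(\ref{bis}),
\[
\log Q_{[s,t]}\le\sum_{n=1}^N2^{n-1}\varphi(2^{-n}h)+\sum_{J\in\pi_N}\log Q_J .
\]
The last sum tends to $0$ by Lemma \ref{sh}, because
$0\le\log Q_J\le3|R_J|/\varepsilon$. Since $\varphi$ is nondecreasing, the
$n$th term of the first sum is at most $h$ times the integral of
$\varphi(\xi)\xi^{-2}$ over $[2^{-n}h,2^{1-n}h]$. Therefore
\[
\log Q_{[s,t]}\le h\int_0^\infty\varphi(\xi)\frac{d\xi}{\xi^2}
=\kappa h\|y\|_\beta^{1/\beta}=\kappa\tau .
\]
As $w_{[s,t]}\le1+\tau^\beta$, we get
$r_{[s,t]}\le(1+\tau^\beta)(e^{\kappa\tau}-1)$. Insert this in
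$|x_t-x_s|\le(|f(x_s)|+\varepsilon)(\tau^\beta+r_{[s,t]})$ and let
$\varepsilon\to0$.
\end{proof}

We can now prove the theorem of Hu and Nualart. They assume that $f'$ is
bounded and locally H\"older continuous; only the resulting Lipschitz property
is needed.

\begin{theorem}\label{main}
Let $f$ be Lipschitz, let $x$ be a solution of (\ref{eq}), and let $k=5\kappa$,
a constant depending only on $\beta$.
\begin{description}
\item[(i)] If $f$ is bounded, then
\begin{equation}
\sup_{0\le t\le T}|x_t|\le|x_0|+T^\beta\|f\|_\infty\|y\|_\beta
+kT\|f\|_\infty\|f'\|_\infty^{\frac{1-\beta}{\beta}}\|y\|_\beta^{\frac1\beta}.
\label{bdd}
\end{equation}
\item[(ii)] If $|f(z)|\le a_0+a_1|z|$ for all $z$, with $a_0,a_1\ge0$, and
$M=\|f'\|_\infty\vee a_0\vee a_1$, then
\begin{equation}
\sup_{0\le t\le T}|x_t|\le\bigl(1+T^\beta M\|y\|_\beta\bigr)\,
2^{kTM^{1/\beta}\|y\|_\beta^{1/\beta}}\,(|x_0|+1).  \label{lin}
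\end{equation}
\end{description}
\end{theorem}

\begin{proof}
For (ii) we may suppose $M>0$, since otherwise $x$ is constant. Apply
(\ref{inc}) on $[0,t]$ with $L=M$. As $|f(x_0)|/M\le|x_0|+1$,
\[
|x_t|+1\le(1+\tau^\beta)\,e^{\kappa\tau}\,(|x_0|+1),\qquad
\tau=t(M\|y\|_\beta)^{1/\beta},
\]
which implies (\ref{lin}).

For (i), let $L=\|f'\|_\infty$ and $\tau=t(L\|y\|_\beta)^{1/\beta}$. If
$\tau=0$, then $x_t-x_0=f(x_0)(y_t-y_0)$ and there is nothing to prove.
Otherwise, add the inequalities (\ref{inc}) over $n=\lceil\kappa\tau\rceil$
equal parts of $[0,t]$. On each part the parameter is $\tau/n\le1/\kappa<1$,
and $e^a-1\le2a$ for $0\le a\le1$. Thus
\[
|x_t-x_0|\le\frac{\|f\|_\infty}{L}\bigl(n^{1-\beta}\tau^\beta+4\kappa\tau\bigr)
\le\frac{\|f\|_\infty}{L}\bigl(\tau^\beta+5\kappa\tau\bigr),
\]
where we used $n^{1-\beta}\le1+(\kappa\tau)^{1-\beta}$ and $\kappa>1$. This
gives (\ref{bdd}).
\end{proof}

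The estimates printed in \cite[Theorem 3.1]{HN} are (\ref{bdd}) without its
middle term and (\ref{lin}) without its first factor. To compare them with
ours, put $\tau=T(L\|y\|_\beta)^{1/\beta}$, with $L=\|f'\|_\infty$ in case (i)
and $L=M$ in case (ii). If $\tau\ge\theta>0$, then
$\tau^\beta\le\theta^{\beta-1}\tau$ and
$1+\tau^\beta\le2^{2\theta^{\beta-1}\tau}$. So both printed estimates hold,
with the constant $k+2\theta^{\beta-1}$. A lower bound of this kind is implicit
in the proof in \cite{HN}, where $T$ is taken to be a multiple of the length of
the short intervals. Moreover, $1+\tau^\beta\le2^{1+\tau}$ for every $\tau$, so
that in case (ii) we always have
\[
\sup_{0\le t\le T}|x_t|\le2^{1+(k+1)\tau}(|x_0|+1).
\]
The estimate is quoted with this additional factor $2$ in \cite{DN}.

For $\beta<1$, no constant makes the printed estimates true for all $\tau$.
Take $d=m=T=1$ and $y_t=\delta t$, so that $\|y\|_\beta=\delta$. For $f=\cos$
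and $x_0=0$ we have $x_1\sim\delta$ as $\delta\to0$, whereas the printed bound
in (i) is a constant times $\delta^{1/\beta}$. For $f(z)=z$ we have
$x_1=e^\delta x_0$. Letting $x_0\to\infty$, the printed bound in (ii) would give
$e^\delta\le2^{C\delta^{1/\beta}}$ for a fixed $C$, which fails for small
$\delta$.

\section{Equations driven by a fractional Brownian motion}

Let $B$ be an $m$-dimensional fractional Brownian motion with Hurst parameter
$H\in(1/2,1)$. Suppose that $\sigma:\mathbb{R}^d\to\mathbb{R}^{d\times m}$ has a
bounded derivative, H\"older continuous of some order greater than $1/H-1$. For
$X_0\in\mathbb{R}^d$, the pathwise equation
\[
X_t=X_0+\int_0^t\sigma(X_s)\,dB_s
\]
has a unique solution by \cite{Ly,NR}. Theorem \ref{main} yields the following
result of \cite[Theorem 4.1]{HN}, by the same argument as there.

\begin{theorem}
The random variable $X^*=\sup_{0\le t\le T}|X_t|$ has finite moments of all
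orders. If $\sigma$ is bounded, then $E\exp(\lambda(X^*)^\gamma)<\infty$ for all
$\lambda>0$ and $0<\gamma<2H$.
\end{theorem}

\begin{proof}
Choose $\beta\in(1/2,H)$ with $\gamma<2\beta$. The seminorm $\|B\|_\beta$ is
almost surely finite, so Fernique's theorem \cite{Fe} gives
$E\exp(a\|B\|_\beta^2)<\infty$ for some $a>0$. By (\ref{lin}),
$X^*\le C\exp(C\|B\|_\beta^{1/\beta})$ with a deterministic constant $C$. For
bounded $\sigma$, (\ref{bdd}) gives $X^*\le C(1+\|B\|_\beta^{1/\beta})$. Both
claims follow, since $1/\beta<2$ and $\gamma/\beta<2$.
\end{proof}

\end{document}
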